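\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{corol}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{On the zero temperature phase diagram of typical families of potentials on irreducible countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Add a small Gaussian potential to any $k$-parameter family of coercive Lipschitz potentials on an irreducible Markov shift with finite or countable alphabet. We prove that, almost surely, the set of parameters where $d+1$ ergodic maximizing measures coexist has codimension at least $d$, and that at almost every point of this set, for the $(k-d)$-dimensional Hausdorff measure, all of them are periodic. For summable potentials the equilibrium states at such a point converge, as the temperature goes to zero, to an average of some of these measures with equal weights. The case $d=0$ is the Hunt--Ott conjecture. The case $d=k=1$ shows that in a typical one-parameter family the zero temperature limit exists at \emph{every} parameter. With two parameters this is false.
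\end{abstract}

\section{Introduction}

Let $\sigma$ be the shift map on an irreducible Markov shift $\Sigma$ and let $f:\Sigma\to\R$. Two questions organize \emph{ergodic optimization}: what the invariant probability measures that maximize $\int f\,d\mu$ look like, and which of them is reached by the equilibrium state $\mu_{tf}$ when the temperature $1/t$ goes to zero. We refer to \cite{Jen} for a survey. On a countable alphabet, the starting point is the theorem of Bissacot and Freire \cite{BF}: for coercive $f$ with summable variations, maximizing measures exist and live on a finite alphabet.

For a single typical Lipschitz potential on a finite alphabet both questions are settled, since the maximizing measure is unique and periodic. This is due to Contreras \cite{Con} in the topological sense, and to Hao, Koval and Li \cite{HKL} in the probabilistic sense conjectured by Hunt and Ott \cite{HO}. In a family of potentials, however, one cannot avoid phase transitions, that is, parameters with several maximizing measures. They form a null set, so the theorems just quoted say nothing about them. They are also the only parameters at which the zero temperature limit is in doubt. These parameters are the subject of this paper.

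Fix $\theta\in(0,1)$. We call $f$ \emph{Lipschitz} if it varies by $O(\theta^n)$ on cylinders of length $n\ge1$, so every H\"older exponent is covered. It is \emph{coercive} if $\sup f|_{[a]}\to-\infty$ as $a\to\infty$, and \emph{summable} if $\sum_a\exp(\sup f|_{[a]})<\infty$. The last two conditions are void on a finite alphabet. A \emph{family} is a collection $(f_s)_{s\in[0,1]^k}$ of coercive Lipschitz potentials with
\[
\sup|f_s-f_{s'}|\le \mathrm{const}\cdot|s-s'|\,.
\]
To make it typical we add a Gaussian potential $\omega$, defined in section 2, which is bounded, Lipschitz and as small as we wish. Its law does not depend on the family, so our results are prevalence statements in the spirit of \cite{HSY}. Put
\[
S_d:=\{s:\ f_s+\omega \text{ has at least } d+1 \text{ ergodic maximizing measures}\}\,,
\]
and let $\Hm^m$ be the $m$-dimensional Hausdorff measure. Since $\Hm^0$ counts points, ``$\Hm^0$-almost every'' means ``every''.

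\begin{theorem}\label{thmA}
For any family, the following holds almost surely for $0\le d\le k$. The set $S_d$ has $\sigma$-finite $\Hm^{k-d}$ measure. For $\Hm^{k-d}$-almost every $s\in S_d$, the potential $f_s+\omega$ has exactly $d+1$ ergodic maximizing measures $\mu_0,\dots,\mu_d$, and each is supported on a periodic orbit. Moreover, every potential close enough to $f_s+\omega$ in the Lipschitz norm has all its ergodic maximizing measures among $\mu_0,\dots,\mu_d$.
\end{theorem}

\begin{theorem}\label{thmB}
Suppose also that the potentials $f_s$ are summable. Almost surely, for $0\le d\le k$ and $\Hm^{k-d}$-almost every $s\in S_d$, there is a nonempty set $J\subset\{0,\dots,d\}$ such that
\[
\lim_{t\to\infty}\mu_{t(f_s+\omega)}=\frac1{|J|}\sum_{i\in J}\mu_i\,.
\]
\end{theorem}

The set $J$ is explicit: it consists of the vertices of a cycle of least mean in the matrix of Peierls barriers between the periodic orbits. Outside $S_1$ the limit always exists, so we obtain:

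\begin{corol}\label{cor}
For a family of summable potentials, almost surely the parameters without a zero temperature limit form an $\Hm^{k-1}$-null set. If $k=1$, the limit exists for every $s$. In that case, whenever the maximizing measure is not unique, there are exactly two ergodic ones, both periodic, and the limit is one of them or their midpoint.
\end{corol}

One parameter is the most that can be allowed here.

\begin{theorem}\label{thmC}
On the full shift on four symbols there is an affine family $(f_s)_{s\in[0,1]^2}$ with the following property. For every $\eta$ of small enough Lipschitz norm there is $s$ such that $\mu_{t(f_s+\eta)}$ does not converge as $t\to\infty$.
\end{theorem}

That $k$ parameters typically allow at most $k+1$ phases is the Gibbs phase rule, a matter of convexity; see \cite{Isr}, and \cite{BC} for Lagrangian systems. The substance of theorem \ref{thmA} is that the coexisting phases are periodic and stable. For $d=0$ and a finite alphabet this is the theorem of \cite{HKL}, which came after \cite{BZ,DLZ} for faster decaying variations and \cite{GSZ} for analytic circle maps. We do not use that theorem, and our argument gives a short new proof of it. For $d<k$ an exceptional set is to be expected, as the Sturmian measures in Bousch's family \cite{Bou} indicate, and we do not describe it.

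The zero temperature limit is known to exist for locally constant potentials \cite{Bre,Lep}, also on countable alphabets with the big images and preimages property \cite{Kem}, and for some special classes with two periodic ground states \cite{BLL,BGT}. It can fail to exist for Lipschitz potentials \cite{CH,CRL}. Corollary \ref{cor} and theorem \ref{thmC} determine how many parameters are needed before this failure becomes unavoidable.

The proof of periodicity has a probabilistic half and an arithmetic half. The first shows that almost maximizing periodic orbits have nearly the same word frequencies as combinations of the $\mu_i$. A principle of this kind, for one phase, also drives \cite{HKL}. We obtain it from a comparison familiar in the study of near-maxima of Gaussian fields \cite{Cha}. The second half makes these relations exact by integrality and deduces that a shortest closed orbit can never be destroyed. The selection argument is a renewal computation. The role of cycle means in it goes back to \cite{ABG}, and \cite{LM} used them to find the rate of convergence of the pressure.

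Section 2 fixes the notation and lists the results that we quote. Periodicity is proved in section 3. Section 4 completes the proofs of theorems \ref{thmA} and \ref{thmB}, and section 5 contains the example.

\section{Setting and notations}

The alphabet is a finite or infinite subset of $\N=\{0,1,\dots\}$, the transition matrix $\A$ is irreducible, and $\Sigma$ is the space of allowable one-sided sequences. We exclude the trivial case where $\Sigma$ is one periodic orbit. We write $\Sigma(\mathcal A)$ for the sequences with symbols in $\mathcal A$, $[w]$ for the cylinder of a word $w$, and $\M(X)$ for the invariant probability measures on $X$. Also $\mu(f)=\int f\,d\mu$, $\beta(f)=\sup_{\mu\in\M(\Sigma)}\mu(f)$ and $S_nf=\sum_{j<n}f\circ\sigma^j$.

Let $V_n(f)$ be the largest oscillation of $f$ on a cylinder of length $n$. The space $\Lip$ consists of the functions with
\[
\|f\|:=\sup|f|+\sup_{n\ge1}\theta^{-n}V_n(f)<\infty\,.
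\]
Constants $C$ may change from line to line, and never depend on the variables $n$, $\ell$, $t$. We use three known results.

\begin{enumerate}
\item[(K1)] \cite{BF} If $f$ is coercive and Lipschitz, it has maximizing measures, and there is a finite $\mathcal A$, on which $\A$ is irreducible, such that all of them are supported on $\Sigma(\mathcal A)$. Also, $\beta(f)$ is the supremum of the averages of $f$ over periodic orbits.
\item[(K2)] \cite{Sav,Bou2} On such a compact $\Sigma(\mathcal A)$ there is a Lipschitz function $u$ with $f+u-u\circ\sigma\le\beta(f)$.
\item[(K3)] \cite{FV,BS,Sar} If $f$ is summable and Lipschitz and $t>1$, then $tf$ has finite pressure $P$ and a unique equilibrium state $\mu_{tf}$, which is ergodic. The family $(\mu_{tf})_{t>1}$ is tight, and its accumulation points as $t\to\infty$ are maximizing. We have $d\mu_{tf}=h\,d\lambda$, where $h>0$ satisfies $V_n(\log h)\le\sum_{j>n}V_j(tf)$, and $\lambda$ is finite and positive on cylinders and conformal: for an allowable word $wu$ with $u$ nonempty,
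\[
\lambda[wu]=e^{-|w|P}\int_{[u]}e^{tS_{|w|}f(wx)}\,d\lambda(x)\,.
\]
\end{enumerate}

We now define $\omega$. Let $\zeta_\ell(v)$, for $\ell\ge1$ and $v\in\{0,\dots,\ell\}^\ell$, be independent standard Gaussian variables. Fix any $\varepsilon>0$ and put
\[
\omega_\ell(x):=\zeta_\ell\big(\min(x_0,\ell),\dots,\min(x_{\ell-1},\ell)\big),\qquad
\omega:=\sum_{\ell\ge1}\varepsilon_\ell\,\omega_\ell,\qquad \varepsilon_\ell:=\varepsilon\,\theta^\ell\ell^{-3}.
\]
The usual bound for a maximum of Gaussians gives $\E\sup|\omega_\ell|\le C\ell$. Hence the series converges in $\Lip$ almost surely, and $\E\|\omega\|\le C\varepsilon$.

A function is \emph{elementary} if it is a finite linear combination of $1$ and indicators of cylinders.

\begin{fact}\label{split}
If $\phi=(\phi_1,\dots,\phi_d)$ are linearly independent elementary functions, then $\omega=\omega'+\xi\cdot\phi$, where $\xi$ is a nondegenerate Gaussian vector in $\R^d$ independent of $\omega'$.
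\end{fact}
\begin{proof}
For large $\ell$, each $\phi_i$ is a function of $(\min(x_j,\ell))_{j<\ell}$, so it is represented by a vector in the space where $\zeta_\ell$ takes its values. Split $\zeta_\ell$ into its projections on the span of these vectors and on the orthogonal complement.
\end{proof}

\section{Proof that the coexisting measures are periodic}

Let $\psi_\ell$ be a copy of $\omega_\ell$ independent of $\omega$. The \emph{width} of a nonempty set $Q$ of probability measures at level $\ell$ is
\[
W_\ell(Q):=\E_\psi\sup_{\mu\in Q}\mu(\psi_\ell)\ \ge0\,.
\]
We first show that almost maximizing measures form a thin set.

\begin{lemma}\label{width}
Let $X\subset\Sigma$ be compact, $F$ continuous on $X$, and $\mathcal C$ a nonempty compact set of probability measures on $X$. Put $\Gamma(g)=\max_{\mu\in\mathcal C}\mu(g)$ and
\[
Q_n:=\{\mu\in\mathcal C:\ \mu(F+\omega)\ge\Gamma(F+\omega)-n\theta^n\}\,.
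\]
With probability at least $1-Cn^{-2}$, where $C$ does not depend on $F$,
\begin{equation}\label{thin}
W_\ell(Q_n)\le n^7\theta^{(n-\ell)/2}\qquad\text{for all }1\le\ell\le n\,.
\end{equation}
\end{lemma}
\begin{proof}
For $h>0$, the field $\omega_\ell+h\psi_\ell$ has the law of $\sqrt{1+h^2}\,\omega_\ell$. As $\Gamma$ is $1$-Lipschitz for the supremum norm,
\[
\E\,\Gamma(F+\omega+h\varepsilon_\ell\psi_\ell)\le\E\,\Gamma(F+\omega)+Ch^2\varepsilon_\ell\,\ell\,.
\]
Testing with measures in $Q_n$, the left side is at least
\[
\E\,\Gamma(F+\omega)-n\theta^n+h\varepsilon_\ell\,\E\,W_\ell(Q_n)\,.
\]
The choice $h=\theta^{(n-\ell)/2}$ gives $\E\,W_\ell(Q_n)\le Cn^4\theta^{(n-\ell)/2}$. Apply Markov's inequality and sum over $\ell$.
\end{proof}

For a coercive Lipschitz potential $f$, let $M$ be its set of maximizing measures and $K$ the closure of the union of their supports. Let $K_n$ be the set of sequences all of whose words of length $n$ occur in $K$. The function in (K2) satisfies $f+u-u\circ\sigma=\beta(f)$ on $K$. Hence $M=\M(K)$, and
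\begin{equation}\label{deficit}
\mu(f)\ge\beta(f)-C\theta^n\qquad\text{for all }\mu\in\M(K_n),\ n\ge2\,.
\end{equation}
The next lemma carries lemma \ref{width} over to the parameters in $S_d$.

\begin{lemma}\label{net}
Almost surely, for $\Hm^{k-d}$-almost every $s\in S_d$, the potential $f=f_s+\omega$ has the following property. There are indicators of cylinders $\phi=(\phi_1,\dots,\phi_d)$ and an interior point $v$ of $\{\mu(\phi):\mu\in M\}\subset\R^d$ such that the sets
$\mathcal C_n:=\{\mu\in\M(K_n):\mu(\phi)=v\}$ satisfy
\begin{equation}\label{rigid}
W_\ell(\mathcal C_n)\le n^7\theta^{(n-\ell)/2}\qquad\text{for all large $n$ and all }\ell\le n\,.
\end{equation}
\end{lemma}
\begin{proof}
Distinct ergodic measures are linearly independent. So, by (K1), for each $s\in S_d$ there are a compact irreducible $X=\Sigma(\mathcal A)$ carrying $M$, linearly independent indicators $\phi$, and a closed ball $B=B(v,\delta)$ with rational center and radius, such that $B\subset\{\mu(\phi):\mu\in M\}$. There are countably many such data, so we fix them. Let $\mathcal C=\{\mu\in\M(X):\mu(\phi)=v\}$. For $d=0$ there is no constraint.

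For each $n$, cover $[0,1]^k$ by $O(\theta^{-nk})$ cubes of diameter at most $\theta^n$, and mark a point in each. Let $C_0$ be twice the Lipschitz constant of the family. A cube with marked point $s'$ is \emph{bad} if
\begin{enumerate}
\item[i)] every point of $B$ equals $\mu(\phi)$ for some $\mu\in\M(X)$ with $\mu(f_{s'}+\omega)\ge\max_{\M(X)}(f_{s'}+\omega)-C_0\theta^n$, and
\item[ii)] \eqref{thin} fails for $F=f_{s'}$.
\end{enumerate}
Write $\omega=\omega'+\xi\cdot\phi$ as in fact \ref{split}. Condition ii) does not depend on $\xi$, because $\mu(\phi)$ is constant on $\mathcal C$. Fix $\omega'$ and suppose that i) holds for two values $\xi\ne\xi'$. Let $b(\xi)$ denote the maximum in i), and $e=(\xi'-\xi)/|\xi'-\xi|$. Using the points $v\pm\delta e$ of $B$,
\begin{align*}
b(\xi')&\ge b(\xi)-C_0\theta^n+(\xi'-\xi)\cdot(v+\delta e)\,,\\
b(\xi)&\ge b(\xi')-C_0\theta^n+(\xi-\xi')\cdot(v-\delta e)\,.
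\end{align*}
Adding, $|\xi-\xi'|\le C_0\theta^n/\delta$. So i) has conditional probability $O(\theta^{nd})$, and a cube is bad with probability $O(\theta^{nd}n^{-2})$.

It follows that $\sum_n\theta^{n(k-d)}\#\{\text{bad cubes of generation }n\}$ has finite expectation. Almost surely, then, the points lying in infinitely many bad cubes form an $\Hm^{k-d}$-null set.

Let $s$ be outside this set and have the data that we fixed. The cubes containing $s$ satisfy i), so for large $n$ they satisfy \eqref{thin}. By \eqref{deficit}, $\mathcal C_n\subset Q_n$ for large $n$.
\end{proof}

For the rest of this section we fix $f$, $\phi$ and $v$ as in lemma \ref{net}, and no more randomness in $\omega$ is used. If $\ell$ exceeds all the symbols of $K$, then $\psi_\ell$ takes independent standard Gaussian values on the words of length $\ell$ in these symbols. For a standard Gaussian vector $\zeta$ and a fixed vector $D$,
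\begin{equation}\label{gauss}
\E\max(0,\langle D,\zeta\rangle)=|D|_2/\sqrt{2\pi}\,.
\end{equation}
So \eqref{rigid} gives, for large $n$ and such $\ell\le n$,
\begin{equation}\label{close}
|\mu[w]-\mu'[w]|\le Cn^7\theta^{(n-\ell)/2}\qquad\text{if }\mu,\mu'\in\mathcal C_n,\ |w|=\ell\,.
\end{equation}
Letting $n\to\infty$, there is just one $\nu\in M$ with $\nu(\phi)=v$.

Since $v$ is an interior point, there is $\alpha\in(0,1)$ with this property: for each probability measure $\mu$ there is $\mu'\in M$, depending only on $\mu(\phi)$, such that $\alpha\mu(\phi)+(1-\alpha)\mu'(\phi)=v$. The uniqueness of $\nu$ then shows that $\mu\mapsto\mu(\phi)$ is injective on $M$. Thus $M$ has dimension $d$. It is therefore a simplex with exactly $d+1$ ergodic vertices $\mu_0,\dots,\mu_d$, and $\nu$ gives positive weight to each of them.

For $y\in\R^{d+1}$ and a word $w$ we write
\[
y[w]:=\sum_iy_i\,\mu_i[w]\,.
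\]
Define $y(\mu)\in\R^{d+1}$ by $(1,\mu(\phi))=\sum_iy_i(\mu)\,(1,\mu_i(\phi))$. If $\mu\in\M(K_n)$, the measure $\alpha\mu+(1-\alpha)\mu'$ lies in $\mathcal C_n$ and differs from $\nu$ by $\alpha\big(\mu-\sum_iy_i(\mu)\mu_i\big)$. By \eqref{close},
\begin{equation}\label{approx}
\big|\mu[w]-y(\mu)[w]\big|\le Cn^7\theta^{(n-|w|)/2}\qquad\text{if }\mu\in\M(K_n),\ |w|\le n\,.
\end{equation}
The finitely many short lengths are obtained by summing over extensions.

\begin{lemma}\label{entropy}
The entropy $H(n)$ of the distribution of words of length $n$ under $\nu$ is $O(n^{1/4})$. The same holds for each $\mu_i$.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor n/2\rfloor$ and let $Y$ be a $\nu$-distributed word of length $16n$. Let $Z$ record the first $n$ symbols of $Y$, its last $n$ symbols, and the number of occurrences in $Y$ of each word defining $\phi$. Let $Y'$ be a conditionally independent copy of $Y$ given $Z$. Let $u(Y)$ be the vector that counts the words of length $\ell$ in $Y$.

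Fix a realization of $\psi_\ell$, with values $\zeta$. Cut a $\nu$-distributed sequence into blocks of length $16n$. For each block $Y$ draw $Y'$ independently, and replace $Y$ by $Y'$ if $\langle u(Y')-u(Y),\zeta\rangle>0$. Averaging the resulting law over $16n$ shifts gives an invariant measure $\nu^\psi$. Words of length at most $n$ that straddle two blocks are unchanged, so $\nu^\psi\in\mathcal C_n$ and
\[
\nu^\psi(\psi_\ell)=\nu(\psi_\ell)+\frac1{16n}\,\E\max\big(0,\langle u(Y')-u(Y),\zeta\rangle\big)\,.
\]
Now average over $\psi_\ell$. By \eqref{rigid} and \eqref{gauss}, $u(Y')\ne u(Y)$ has probability at most $Cn^8\theta^{n/4}$. Fano's inequality gives $H(u(Y)\mid Z)\le C$.

For large $n$ the word $Y$ is covered by $33$ subwords of length $\ell$ at fixed positions. Given $u(Y)$, there are at most $16n$ choices for each of them. Hence $H(Y\mid u(Y))\le C\log n$. Since $H(Z)\le2H(n)+C\log n$, we get
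\[
H(16n)\le2H(n)+C\log n\,.
\]
So $H(16^j)=O(2^j)$, and $H$ is nondecreasing. The statement for $\mu_i$ follows from the concavity of entropy.
\end{proof}

Let $G_n$ be the Rauzy graph of $K$. Its edges are the words of length $n$ of $K$, each going from its prefix to its suffix of length $n-1$. A closed path $O$ in $G_n$ is a periodic sequence of $K_n$, with a period $|O|$. Let $\nu_O$ be its invariant measure, $|O|_w$ the number of occurrences of $w$ per period, and $y(O):=|O|\,y(\nu_O)$. For large $n$, the vector $y(O)$ is the image under a fixed linear isomorphism of the integer vector $(|O|,\,|O|\nu_O(\phi))$.

Every closed path decomposes into simple cycles. This respects $y(O)$, and also $|O|_w$ for $|w|\le n$. In the same way, the distribution of words of length $n$ under any $\mu\in M$ is a convex combination of uniform distributions on simple cycles of $G_n$. We write
\[
n':=n-\lceil n^{1/3}\rceil\,.
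\]

\begin{lemma}\label{exact}
The number of edges of $G_n$ is at most $\exp(Cn^{1/4})$. For large $n$, every closed path $O$ in $G_n$ satisfies
\begin{equation}\label{R}
|O|_w=y(O)[w]\qquad\text{for all words with }|w|\le n'\,.
\end{equation}
\end{lemma}
\begin{proof}
Decompose $\mu_i$ at level $n$ into simple cycles with weights $q_O$. By concavity and lemma \ref{entropy}, $\sum q_O\log|O|\le Cn^{1/4}$. So for any $\epsilon>0$ the cycles with $\log|O|>Cn^{1/4}/\epsilon$ have total weight at most $\epsilon$. The vectors $y(\nu_O)$ average to the $i$-th basis vector. For large $n$ they all lie near the standard simplex, because limits of measures on $K_n$ belong to $M$. We can thus choose cycles $O_n^0,\dots,O_n^d$ of length at most $\exp(Cn^{1/4})$ such that the matrix with rows $y(\nu_{O_n^i})$ is close to the identity.

Fix any constant $C'$. Take $d+2$ closed paths in $G_n$ of length at most $\exp(C'n^{1/4})$, and a word with $|w|\le n'$. By \eqref{approx}, the integer matrix with rows $(|O|,\,|O|\nu_O(\phi),\,|O|_w)$ has determinant at most
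\[
C\exp\big((d+2)C'n^{1/4}\big)\,n^7\theta^{n^{1/3}/2}
\]
in absolute value. For large $n$, independently of $w$, this is less than $1$, so the determinant vanishes.

Let $N^n_w$ be the linear form on $\R^{d+1}$ with $N_w^n(y(O^i_n))=|O^i_n|_w$ for all $i$. We have shown that $N^n_w(y(O))=|O|_w$ for every closed path $O$ in $G_n$ of length at most $\exp(C'n^{1/4})$. This applies to the paths $O^i_{n+1}$, so $N_w^{n+1}=N_w^n$. By \eqref{approx}, $N_w^n(y)\to y[w]$ as $n\to\infty$. Hence $N^n_w(y)=y[w]$ for all large $n$ with $n'\ge|w|$.

If $w$ occurs in $K$ this form is not zero, so $w$ occurs in one of the $O_n^i$. Taking $n=2|w|$ gives the bound on the number of edges. Consequently all simple cycles of $G_n$ have length at most $\exp(C'n^{1/4})$ for a suitable $C'$. So \eqref{R} holds for them, and by additivity for all closed paths.
\end{proof}

The following lemma is the main step.

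\begin{lemma}\label{periodic}
Each of $\mu_0,\dots,\mu_d$ is supported on a periodic orbit.
\end{lemma}
\begin{proof}
Let $\Pi$ be the finite, possibly empty, set of periodic points of $K$. Let $I$ be the set of indices of the non-periodic $\mu_i$, and suppose $I\ne\emptyset$. A word is \emph{free} if it does not occur in $\Pi$. A closed path is \emph{free} if its sequence is not in $\Pi$. It then contains free words of every length beyond a fixed bound.

Put $|y|_I:=\sum_{i\in I}|y_i|$. For a free word $w$, the number $y[w]$ involves only the coordinates in $I$. The measures $\mu_i$ with $i\in I$ are mutually singular and vanish on $\Pi$. So there are pairwise disjoint sets $F_i$ of free words of length $n$ with $\mu_i(F_i)\to1$ as $n\to\infty$. We use three observations, in which $o(1)$ is uniform in $y$.
\begin{enumerate}
\item[a)] The sum of $|y[w]|$ over the free words of length $n$ lies between $(1-o(1))|y|_I$ and $|y|_I$.
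\item[b)] If $|y|_I>0$ and $i\in I$ maximizes $|y_i|$, then the free words of length $n$ with $y[w]\ne0$ have $\mu_i$-measure $1-o(1)$.
\item[c)] If a set $S$ of edges of $G_n$ has $\mu_i$-measure at least $1-\epsilon$, then some simple cycle has at least the fraction $1-\epsilon$ of its edges in $S$. Its length is at most $|S|/(1-\epsilon)$.
\end{enumerate}
For a), sum separately over each $F_i$. For b), note that $y[w]=0$ forces $\mu_i[w]\le\sum_{j\in I\setminus\{i\}}\mu_j[w]$, and sum over such $w$ in $F_i$. For c), decompose $\mu_i$ into simple cycles.

Define
\[
L_n:=\inf\{|y|_I:\ |y|_I>0,\ y[w]\in\Z\text{ for all free $w$ of length }n\}\,.
\]
Extensions of free words are free, so $L_n$ is nondecreasing. By a), $L_n\ge1$ for large $n$. By \eqref{R} and a), a free closed path $O$ in $G_n$ satisfies
\begin{equation}\label{freepath}
L_{n'}\le|y(O)|_I\le(1+o(1))\,|O|\,.
\end{equation}
By c), $G_n$ has a free simple cycle, so $\log L_n=O(n^{1/4})$ by lemma \ref{exact}. Hence there are arbitrarily large $n_0$ with
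\[
L_{n_0}\le1.01\,L\,,\qquad\text{where } L:=L_{n_0-\lceil\sqrt{n_0}\,\rceil}\,,
\]
since otherwise $\log L_n$ would grow at least like $\sqrt n$. Fix such an $n_0$, so large that all the terms $o(1)$ below are negligible for $n\ge n_0$. Every level $j$ used below has $L_j\ge L$.

Take $y$ admissible in the definition of $L_{n_0}$ with $|y|_I\le1.02L$. At most $1.02L$ free words of length $n_0$ have $y[w]\ne0$. By b) and c), $G_{n_0}$ has a free simple cycle of length at most $1.03L$. By \eqref{freepath}, its vector $z$ satisfies $L\le|z|_I\le1.1L$.

We claim that for every $n\ge n_0$ the graph $G_n$ has a free cycle $O$ with $|O|\le1.2L$ and $|y(O)-z|_I=0$. Suppose that $O$ is such a cycle in $G_n$, and put $j:=2n'-n-1$.

First, no free word of length $j$ occurs twice in a period of $O$. Otherwise $O$ splits into two free closed paths of $G_{j+1}$. By \eqref{R}, a) and \eqref{freepath}, each of them contains at least $(1-o(1))L$ occurrences of free words of length $j'$, whereas $O$ contains at most $|z|_I\le1.1L$. Let $F$ be the set of free words of length $j$ in $O$. Then $|F|\le1.1L$.

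Let $S$ be the set of edges of $G_{n+1}$ whose prefix and suffix of length $n'$ both occur in $O$, and for which the overlap of these two words is free. The overlap has length $j$ and belongs to $F$. It has only one position in $O$, so it determines the edge. Thus $|S|\le|F|$. Let $i\in I$ maximize $|z_i|$. By \eqref{R} and b), the words of length $n'$ in $O$ have $\mu_i$-measure $1-o(1)$, and so do the free words of length $j$. By invariance, $\mu_i(S)=1-o(1)$.

By c), there is a simple cycle $O'$ in $G_{n+1}$ with $q=(1-o(1))|O'|$ edges in $S$. It is free, so
\[
(1-o(1))L\le|O'|\le(1+o(1))|F|\le1.2L\,.
\]
Its edges in $S$ provide $q$ distinct words of $F$. Therefore
\[
\sum_{w\text{ free},\ |w|=j}\big|\,|O'|_w-|O|_w\big|\le(|F|-q)+(|O'|-q)\le0.2L\,.
\]
By \eqref{R} and a), $|y(O')-z|_I<L\le L_j$. But $(y(O')-z)[w]$ is an integer for every free $w$ of length $j$. So $|y(O')-z|_I=0$, and the claim follows.

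There are finitely many periodic sequences of period at most $1.2L$ in the symbols of $K$. One of those given by the claim thus lies in $K_n$ for infinitely many $n$, and hence in $K$. It is not in $\Pi$, which is a contradiction.
\end{proof}

\section{Proof of the stability and of the selection}

Fix distinct periodic orbits $O_0,\dots,O_d$, with periods $p_i$, measures $\mu_i$ and base points $a_i\in O_i$. Choose $n_*\ge2$ so that distinct points of $\bigcup O_i$ have distinct prefixes of length $n_*-1$. Let $U$ be the union of the cylinders of length $n_*$ that meet $\bigcup O_i$, and put $\rho:=1-\one_U$.

A time $n$ is \emph{bad} for $x$ if $\sigma^nx\notin U$. A maximal interval of other times is a \emph{run}. During a run, $x$ follows a single orbit $O_i$. So the sum of a Lipschitz function $g$ over a run of length $q$ is $q\mu_i(g)+O(1)$, and the error is $O(\|g\|)$ if $g\in\Lip$.

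\begin{definition}
A coercive Lipschitz potential $f$ is \emph{locked} if $\mu_0,\dots,\mu_d$ are all maximizing for $f+\delta\rho$, for some $\delta>0$.
\end{definition}

This is a Peierls condition. For locked $f$ we subtract a constant so that $\beta(f)=\mu_i(f)=0$. Then, summing over one period of any periodic point,
\begin{equation}\label{peierls}
Sf\le-\delta\,S\rho\,.
\end{equation}

\begin{lemma}\label{stable}
If $f$ is locked and $\|\eta\|$ is small, the ergodic maximizing measures of $f+\eta$ are among $\mu_0,\dots,\mu_d$.
\end{lemma}
\begin{proof}
We may assume $\max_i\mu_i(\eta)=0$. A periodic orbit other than the $O_i$ has at most as many runs as bad times, so $S\eta\le C\|\eta\|S\rho$ on it. By \eqref{peierls} and (K1), $\beta(f+\eta+\delta\rho/2)\le0\le\beta(f+\eta)$ for small $\|\eta\|$. So every maximizing measure of $f+\eta$ gives full mass to $U$, and hence to $\bigcup O_i$.
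\end{proof}

Let $f$ be locked. A \emph{connection to $j$} is a point $x\notin\bigcup O_i$ with $\sigma^rx=a_j$ for some $r$. Its \emph{cost} is $c(x):=-S_rf(x)$, and its number of bad times is $b(x):=S_r\rho(x)\ge1$. Neither depends on the choice of $r$. Let $V_i^n$ be the cylinder of length $n$ containing $a_i$. The \emph{barrier} from $i$ to $j$ is the monotone limit
\[
\gamma_{ij}:=\lim_{n\to\infty}\ \inf\{c(x):\ x\in V_i^n\text{ is a connection to }j\}\,.
\]
Connections exist by irreducibility. Closing one up by a fixed word and using \eqref{peierls}, we get
\begin{equation}\label{cost}
c(x)\ge\delta\,b(x)-C\qquad\text{for connections }x\in V_i^{n_*}.
\end{equation}
Placing one more period of $a_i$ in front of $x\in V_i^n$ changes the cost by $O(\theta^n)$. So $\gamma_{ij}$ is finite, and the $n$-th infimum is $\gamma_{ij}+O(\theta^n)$.

From now on a \emph{cycle} is a cyclic sequence of distinct indices in $\{0,\dots,d\}$, possibly of length one. Its \emph{mean} is the average of $\gamma_{ij}$ over its edges. Let $\gamma_*$ be the least mean, and call the cycles that attain it \emph{optimal}. Concatenating connections along a cycle and using \eqref{peierls} shows that $\gamma_*\ge\delta>0$.

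\begin{lemma}\label{generic}
Let $T_\omega:=\{s:\ \mu_0(f_s+\omega)=\dots=\mu_d(f_s+\omega)\}$, with $d\le k$. Almost surely $\Hm^{k-d}(T_\omega)<\infty$, and the following holds for $\Hm^{k-d}$-almost every $s\in T_\omega$. If the $\mu_i$ are maximizing for $f_s+\omega$, then this potential is locked and all its optimal cycles have the same set of vertices.
\end{lemma}
\begin{proof}
The set $T_\omega$ is a level set of the Lipschitz map $s\mapsto((\mu_i-\mu_0)(f_s))_{1\le i\le d}$. The level is a nondegenerate Gaussian vector. By the coarea inequality \cite[2.10.25--26]{Fed}, the restriction of $\Hm^{k-d}$ to $T_\omega$ is almost surely finite and depends measurably on $\omega$.

Let $\psi\ne0$ be an elementary function vanishing on $\bigcup O_i$. Let $\mathcal B$ be a set of potentials meeting each line $f+\R\psi$ at most once, such that $f_s+\omega\in\mathcal B$ is a Borel condition on $(s,\omega)$. Write $\omega=\omega'+\xi\psi$ as in fact \ref{split}. Given $\omega'$, the set $T_\omega$ does not depend on $\xi$, and its subsets $\{s\in T_\omega: f_s+\omega\in\mathcal B\}$ are disjoint for different $\xi$. All but countably many of them are null. So almost surely $f_s+\omega\notin\mathcal B$ for almost every $s\in T_\omega$. We apply this countably many times. The Borel condition will be clear, since $\beta$ and the barriers are defined by countably many orbit sums.

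First take $\psi=\rho$, and let $\mathcal B$ consist of the potentials that are not locked but have all $\mu_i$ maximizing. By the definition of locking, a line contains at most one of them.

Next take $\psi=\one_E$, where $E=V_i^n\setminus V_i^{n+p_i}$ and $n\ge n_*$. If $f$ is locked, so is $f-\xi\psi$ for $\xi>0$. Let $\mathcal B_{i,n}$ consist of the locked $f$ that have an optimal cycle through $i$ and satisfy $\gamma_*(f-\xi\psi)=\gamma_*(f)$ for all $\xi>0$. Every connection starting in $V_i^n$ visits $E$. So subtracting $\xi\psi$ raises the mean of every cycle through $i$ by at least $\xi/(d+1)$. Hence $f\in\mathcal B_{i,n}$ implies $f-\xi\psi\notin\mathcal B_{i,n}$, as required.

It remains to see that a locked $f$ with an optimal cycle through $i$ and another avoiding $i$ belongs to $\mathcal B_{i,n}$ for large $n$. Let $j\to l$ be an edge of the second cycle. Inserting $i$ in this edge gives a cycle of mean at least $\gamma_*$, so
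\[
\gamma_{ji}+\gamma_{il}\ge\gamma_{jl}+\gamma_*\,.
\]
A connection to $l$ that starts in $V_j^n$ and visits $V_i^n$ can be cut at that visit, so it costs at least $\gamma_{ji}+\gamma_{il}-O(\theta^n)$. For large $n$, the nearly optimal connections from $j$ to $l$ therefore avoid $E$. Subtracting $\xi\psi$ then leaves the mean of the second cycle unchanged, and it lowers no mean.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}]
By section 3, almost surely $\Hm^{k-d}$-almost every $s\in S_d$ has exactly $d+1$ ergodic maximizing measures, all periodic. There are countably many $(d+1)$-tuples of periodic orbits. Apply lemma \ref{generic} to each of them, and then lemma \ref{stable}.
\end{proof}

We turn to positive temperature. Let $f$ be locked and summable, let $P\ge0$ be the pressure of $tf$, and write $\mu^t=\mu_{tf}$. Put
\[
N:=\lceil t^2\rceil,\qquad V_i:=V_i^N,\qquad m_i:=\mu^t(V_i),\qquad\tau:=t\theta^N.
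\]
Note that $\tau$ is smaller than any exponential in $t$.

The first return map to $\bigcup V_i$ divides $V_i$, up to a null set, into cylinders. Each consists of a word $w$, whose length is the return time, followed by the first $N$ symbols of some $a_j$. One of them is $V_i^{N+p_i}$, with return time $p_i$. For each of the others, $x=wa_j$ is a connection. Let $\mathcal E_{ij}$ be the set of these connections from $V_i$ to $j$, and $r(x):=|w|$. Let $e_{ij}$ be the total $\mu^t$-measure of the corresponding cylinders, and put
\[
e_i:=\sum_je_{ij}\,,\qquad Z_{ij}:=\sum_{x\in\mathcal E_{ij}}e^{-tc(x)-Pr(x)}.
\]
Invariance under the first return map gives $e_j=\sum_ie_{ij}$. By (K3), up to factors $1+O(\tau)$,
\begin{equation}\label{gibbs}
m_i\approx h(a_i)\lambda(V_i)\,,\qquad e_{ij}\approx h(a_i)\lambda(V_j)Z_{ij}\,,\qquad m_i-e_i\approx e^{-p_iP}m_i\,.
\end{equation}
The middle relation holds term by term. Hence
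\begin{equation}\label{flux}
D_i:=\frac{e_i}{m_i}=1-e^{-p_iP}+O(\tau)\,,\qquad
\prod\frac{e_{ij}}{e_i}\approx\prod\frac{Z_{ij}}{D_i}\,,
\end{equation}
where the products are taken over the edges of any cycle.

\begin{lemma}\label{sum}
Let $\kappa\in\R$. If $c\ge\kappa-o(1)$ uniformly on a set $\mathcal E\subset\mathcal E_{ij}$, then
\[
\sum_{x\in\mathcal E}r(x)e^{-tc(x)}\le e^{-t\kappa+o(t)}.
\]
\end{lemma}
\begin{proof}
Put $\Phi(a)=\max(0,-\sup f|_{[a]})$, so that $\sum_ae^{-\Phi(a)}<\infty$. Each run contributes $O(1)$ to the cost, so $c(x)\ge\sum_{n\text{ bad}}\Phi(x_n)-Cb(x)$. A convex combination with \eqref{cost} gives $\epsilon>0$ with
\[
c(x)\ge\epsilon\sum_{n\text{ bad}}(1+\Phi(x_n))-C\,.
\]
Before the first return, every run has length $O(N)$. So $x$ is determined by its $b=b(x)$ symbols at bad times and by $b+1$ possibly empty runs, with $O(N)$ choices for each run. Also $r(x)\le CN(b+1)$. With $T=\sqrt t$ large,
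\[
\sum_{x\in\mathcal E_{ij}}r(x)e^{-Tc(x)}\le e^{CT}\sum_{b\ge1}(b+1)(CN)^{b+2}\Big(e^{-\epsilon T}\sum_ae^{-\Phi(a)}\Big)^b=e^{O(T)}.
\]
Finally, $e^{-tc}\le e^{-(t-T)(\kappa-o(1))}e^{-Tc}$ on $\mathcal E$.
\end{proof}

\begin{lemma}\label{renewal}
As $t\to\infty$ we have $Z_{ij}=e^{-t\gamma_{ij}+o(t)}$, $P=e^{-t\gamma_*+o(t)}$ and $\sum_ip_im_i\to1$. Moreover $\mu^t-\sum_ip_im_i\mu_i\to0$ weakly.
\end{lemma}
\begin{proof}
The upper bound on $Z_{ij}$ is lemma \ref{sum}. The stochastic matrix $(e_{ij}/e_i)$ has a cycle whose entries are all at least $1/(d+1)$. By \eqref{flux}, some $D_i$ is at most $e^{-t\gamma_*+o(t)}$, and therefore so is $P$.

Fix a large $n$ and a connection to $j$ in $V_i^n$ of cost close to $\gamma_{ij}$. Place periods of $a_i$ in front of it until it first lies in $V_i$. For large $t$ the result belongs to $\mathcal E_{ij}$, its cost is still close to $\gamma_{ij}$, and its return time is $N+O(1)$. Since $NP\to0$, this gives the lower bound on $Z_{ij}$. Apply \eqref{flux} to an optimal cycle, using $e_{ij}\le e_i$. It follows that some $D_i$, and hence $P$, is at least $e^{-t\gamma_*-o(t)}$.

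By \eqref{gibbs}, lemma \ref{sum} and the lower bound on $Z_{ij}$, the integral of the return time over the cylinders of $\mathcal E_{ij}$ is at most $e_{ij}e^{o(t)}\le D_ie^{o(t)}\to0$. Kac's formula then gives $\sum p_im_i\to1$. For large $t$, any fixed cylinder around a point of $O_i$ has measure at least $m_i$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmB} and corollary \ref{cor}]
By section 3 and lemma \ref{generic}, we may assume that $f=f_s+\omega$ is locked and that all its optimal cycles have the same set of vertices $J$. By lemma \ref{renewal} and \eqref{flux}, $D_i\sim p_iP$, and $\prod e_{ij}/e_i\to0$ along every cycle that is not optimal.

The numbers $e_{ij}/\sum_le_l$ form a circulation of total mass one. Its mass at the vertex $i$ is
\[
\frac{e_i}{\sum_le_l}=\frac{D_im_i}{\sum_lD_lm_l}=p_im_i+o(1)\,.
\]
Any limit of these circulations is a positive combination of cycles. Along each of these cycles $\prod e_{ij}/e_i$ stays away from zero, so each is optimal and has vertex set $J$. Hence $p_im_i$ tends to $1/|J|$ for $i\in J$ and to $0$ otherwise. Lemma \ref{renewal} completes the proof of the theorem.

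If $s\notin S_1$, the maximizing measure is unique and is the limit by (K3). The corollary is thus the case $d=1$ of theorems \ref{thmA} and \ref{thmB}.
\end{proof}

\section{The case of two parameters}

We prove theorem \ref{thmC}. The second parameter is used to make the cheapest defects of two coexisting phases equally expensive. The choice between the phases then falls to the interaction of pairs of defects, which can be made to oscillate with the temperature.

Let $\Sigma=\{0,1,2,3\}^\N$. For $i=0,1$ let $a_i=i^\infty$, and write $\bar\imath=i+2$. Take $n_*=2$, so that $U=[00]\cup[11]$. Choose $\alpha_n\in\{1/2,2\}$ taking each value on arbitrarily long intervals. Put $\kappa_{0,n}=\theta^n$ and $\kappa_{1,n}=\alpha_n\theta^n$. Define the Lipschitz function
\[
f_*:=-3\cdot\one_{\{x_0+x_1\text{ odd}\}}-\one_{\{x_0\ge2\}}-\sum_{i=0,1}\ \sum_{n\ge0}\kappa_{i,n}\one_{[\bar\imath\,i^n\,\bar\imath]}\,.
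\]
At a bad time $n$, either the parity changes or one of $x_n$, $x_{n+1}$ is at least $2$. So $Sf_*\le-\frac12S\rho$ along periodic orbits and along connections starting in $U$.

Consider the bounded linear functionals on $\Lip$
\[
\Gamma_i(\eta):=\sum_{n\ge0}\big(\eta(i^n\bar\imath\,a_i)-\eta(a_i)\big)\,,
\]
and the subspace
\[
\mathcal V:=\{\eta\in\Lip:\ \eta(a_0)=\eta(a_1),\ \Gamma_0(\eta)=\Gamma_1(\eta)\}\,.
\]
The functions $\one_{[0]}$ and $\one_{[2]}$ span a complement of $\mathcal V$. We take
\[
f_s:=f_*+(s_1-\tfrac12)\one_{[0]}+(s_2-\tfrac12)\one_{[2]}\,.
\]
Every small perturbation of this family contains a potential $f=f_*+\eta$ with $\eta\in\mathcal V$ small. It suffices to show that such an $f$ has no zero temperature limit. We may assume $\eta(a_i)=0$.

Along a periodic orbit or a connection, $|S\eta|\le C\|\eta\|S\rho$. So $f$ is locked, and the cost of a connection starting in $U$ is its cost for $f_*$ multiplied by $1+O(\|\eta\|)$. Put $\gamma=1-\Gamma_0(\eta)$, which we may assume lies in $[0.9,1.1]$, and $z=e^{-t\gamma}$. The set $\mathcal E_{ii}$ consists of:
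\begin{enumerate}
\item[i)] the point $i^N\bar\imath\,a_i$, with return time $N+1$ and cost $\gamma+O(\theta^N)$;
\item[ii)] the points $i^N\bar\imath\,i^n\,\bar\imath\,a_i$ for $0\le n<N$, with return time at most $2N+1$ and cost $2\gamma+\kappa_{i,n}+O(\|\eta\|\theta^n)$;
\item[iii)] points with a change of parity or at least three symbols $\bar\imath$.
\end{enumerate}
The points in iii), and all those in $\mathcal E_{01}$ and $\mathcal E_{10}$, cost at least $3$ for $f_*$, and so at least $2.5$ for $f$. Recall that $P$ is exponentially small and that $\sum_nt\theta^ne^{-t\theta^n/4}$ is bounded in $t$. The terms i) cancel in $Z_{00}-Z_{11}$ up to $O(\tau)$, and lemma \ref{sum} gives
\[
Z_{01}Z_{10}=o(z^4)\,,\qquad Z_{00}-Z_{11}=z^2\big(\Delta(t)+O(\|\eta\|)+o(1)\big)\,,
\]
where
\[
\Delta(t):=\sum_{n\ge0}\big(e^{-t\theta^n}-e^{-t\alpha_n\theta^n}\big)\,.
\]
Let $t=\theta^{-n}$, with $n$ at the center of longer and longer intervals on which $\alpha$ is constant. The terms from outside the interval contribute $o(1)$, and those inside all have the same sign. So $\Delta(t)\ge e^{-1}-e^{-2}-o(1)$ if the constant is $2$, and $\Delta(t)\le e^{-1}-e^{-1/2}+o(1)$ if it is $1/2$. For small $\|\eta\|$ we get $Z_{00}-Z_{11}\ge z^2/10$ along one sequence $t\to\infty$, and $Z_{11}-Z_{00}\ge z^2/10$ along another.

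Here $e_{01}=e_{10}$. Put $u_i=e_{01}/m_i>0$. By \eqref{gibbs} and \eqref{flux}, $u_i=1-e^{-P}-Z_{ii}+O(\tau)$, and therefore
\[
u_1-u_0=Z_{00}-Z_{11}+O(\tau)\,,\qquad u_0u_1\sim Z_{01}Z_{10}=o(z^4)\,.
\]
Along the first sequence $u_1\ge z^2/20$, so $m_1/m_0=u_0u_1/u_1^2\to0$. By lemma \ref{renewal}, $\mu_{tf}$ tends to the Dirac mass at $0^\infty$. Along the second sequence, in the same way, it tends to the Dirac mass at $1^\infty$. This proves theorem \ref{thmC}. \qed

\end{document}
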